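# The stability of all positive standing waves of the NLS on a star graph with attractive δ′ coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide the orbital stability of every positive standing wave of the focusing NLS on a star graph with an attractive δ′ vertex. The result covers every power $p>1$, every number of edges $N\ge2$, and every frequency, including the degenerate ones. For $p\le5$ it proves a conjecture of Angulo Pava and Muñoz. For $p>5$ there is a critical exponent $p_N$: the stable discontinuous waves fill exactly one bounded frequency interval if $p<p_N$, and there are none if $p\ge p_N$. The sequence $p_N$ decreases to $5$, and we find its asymptotics.

## 1. Introduction and results

On $N\ge 2$ half-lines consider
$$
i\partial_tu_j+u_j''+|u_j|^{p-1}u_j=0,\qquad u_1'(0)=\dots=u_N'(0),\qquad \sum_j u_j(0)=Zu_1'(0),
$$
with $Z<0$. By scaling we take $Z=-1$; for general $Z$, divide all frequencies by $Z^2$. On $H^1=H^1(0,\infty)^N$ put
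$$
E(u)=\tfrac12\|u'\|_2^2-\tfrac12\Big|\sum_j u_j(0)\Big|^2-\tfrac1{p+1}\|u\|_{p+1}^{p+1},\qquad M(u)=\|u\|_2^2,\qquad S_\omega=E+\tfrac\omega2M .
$$
For $p>1$ the equation $iu_t=E'(u)$ is locally well posed in $H^1$, $E$ and $M$ are conserved, and solutions bounded in $H^1$ are global ([AG, Theorem 3.22]; see also [AM, §3.2]). By uniqueness, the flow preserves
$$
X_n=\{u_1=\dots=u_n,\ u_{n+1}=\dots=u_N\},\qquad X_{\rm sym}=\{u_1=\dots=u_N\}.
$$

A *profile* is a solution of $S_\omega'(\phi)=0$ with positive components. It is *stable in* $Y$ if solutions starting in $Y$ close enough to $\phi$ are global and stay arbitrarily $H^1$-close to $\{e^{i\gamma}\phi\}$. When $Y$ is not mentioned, $Y=H^1$.

### The profiles

Throughout,
$$
\sigma=\frac2{p-1},\qquad c=1+\sigma,\qquad \widehat\omega=cN^2,\qquad Q_\omega(x)=\Big(\frac{c\omega}\sigma\Big)^{\sigma/2}\operatorname{sech}^\sigma\frac{\sqrt\omega\,x}{\sigma}.
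$$
A profile has components $Q_\omega(x+a_j)$, and we describe it by $t_j=\tanh(\sqrt\omega\,a_j/\sigma)$. The symmetric profile $\phi^s_\omega$, defined for $\omega>N^2$, has $t_j=N/\sqrt\omega$.

For $1\le n\le N-1$ and $y\in\mathbb R$ set
$$
R(y)=\frac{\sinh((p+1)y)}{\sinh((p-1)y)},\qquad z_\pm=\sqrt R\,e^{\pm y},\qquad \omega_n(y)=\big(nz_++(N-n)z_-\big)^2, \tag{1}
$$
with $R(0)=c$. Let $\phi_{n,y}$ have frequency $\omega_n(y)$, with $t_j=1/z_+$ for $j\le n$ and $t_j=1/z_-$ for $j>n$. Then $\phi_{n,0}=\phi^s_{\widehat\omega}$, and $\phi_{n,-y}$ is a permutation of $\phi_{N-n,y}$.

**Proposition 1.** *Up to permutation, the profiles are exactly the $\phi^s_\omega$ and the $\phi_{n,y}$. The function $\log\omega_n$ is strictly convex and tends to $+\infty$ at $\pm\infty$. Its minimizer $y_n^*$ has the sign of $N-2n$.*

Put $\omega_n^*=\omega_n(y_n^*)$. For $\omega\ge\omega_n^*$ let $\Theta_{\omega,n}$ be the profile $\phi_{n,y}$ with $y\ge y_n^*$ and $\omega_n(y)=\omega$. Every non-symmetric (that is, discontinuous) profile is a permutation of some $\Theta_{\omega,n}$. The profile $\Theta_{\omega,n}$ is symmetric only if $2n\ge N$ and $\omega=\widehat\omega$.

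### Previous results

Adami and Noja [AN] treated $N=2$. They proved stability of the asymmetric branch for $p\le5$. For $p>5$ they treated frequencies just above $\widehat\omega$, where the answer changes at an exponent in $(5,6)$, and large frequencies, where the wave is unstable.

For general $N$, the symmetric branch was studied by Angulo Pava and Goloshchapova [AG] and by Goloshchapova [Go]. The latter also proved existence and instability of some asymmetric profiles.

The strongest results I know for the discontinuous profiles are due to Angulo Pava and Muñoz [AM].

* For $p=3$ they decide the stability of $\Theta_{\omega,n}$ except at three kinds of threshold frequency. They remark that the computations extend to $p=2,4$.
* For general $p$ they treat only frequencies above an implicit threshold, and for $p\le2$ they obtain only spectral instability.
* They conjecture that the cubic picture holds for all $1<p\le5$. They reduce this to two unproved statements: along each curve, the frequency has a unique minimizer and the mass has a unique critical point.

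Proposition 1 is the first of these two statements.

### New results

**Theorem A.** *Let $p>1$ and let $\Theta_{\omega,n}$, $\omega\ge\omega_n^*$, be non-symmetric.*

1. *If $n\ge2$, it is unstable.*
2. *There is $p_N>5$ such that the set of $\omega$ for which $\Theta_{\omega,1}$ is stable is*
   * *an open half-line $(\omega_-,\infty)$ if $1<p\le5$;*
   * *a nonempty bounded open interval $(\omega_-,\omega_+)$ if $5<p<p_N$;*
   * *empty if $p\ge p_N$.*
3. *One has $17/3>p_2>p_3>\cdots$, and*
$$\lim_{N\to\infty}N(p_N-5)=\frac{4(7\sqrt7-10)}{27\pi}.$$
4. *If $N\ge3$, then $\omega_->\omega_1^*$. If $N=2$, there is $p_*\in(5,p_2)$ such that $\omega_-=\widehat\omega$ for $p\le p_*$ and $\omega_->\widehat\omega$ for $p_*<p<p_2$.*

The strict inequality $p_*<p_2$ gives a new phenomenon already in the setting of [AN]: the asymmetric branch can be born unstable, become stable, and lose stability again. Transitions of this kind were found near the critical power on other graphs in [ACT].

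**Theorem B (the conjecture of [AM], with endpoints).** *Let $1<p\le5$. The function $y\mapsto M(\phi_{n,y})$ has exactly one critical point $y_n^\sharp\in\mathbb R$. A non-symmetric $\Theta_{\omega,n}$ is stable in $X_n$ if and only if*
$$
2n<N\ \text{ and }\ \omega>\omega_n(y_n^\sharp),\qquad\text{or}\qquad 2n\ge N\ \text{ and }\ \omega>\widehat\omega .
$$

For $p>5$ the mass of $\phi^s_\omega$ has a unique critical point $\omega_0$ (see §7). For $p\le5$ put $\omega_0=\infty$.

**Theorem C.** *The profile $\phi_\omega^s$ is stable if and only if either $\omega<\min(\omega_0,\widehat\omega)$, or $N=2$, $\omega=\widehat\omega$ and $p\le p_*$.*

Away from $\omega_0$ and $\widehat\omega$, Theorem C overlaps with [AN, AG, Go]. It is included to settle the thresholds. Sign-changing standing waves are not considered in this paper.

Sections 2–4 determine the sign of the slope of the mass, using the identity (6). Sections 5–7 convert this into nonlinear statements.

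## 2. The curves and the slope identity

Let $L(x)=(x\coth x)'$. This function is odd and tends to $1$ at $+\infty$. It is increasing, since $L'=2(x\coth x-1)/\sinh^2x$. Also
$$L(x)/x=\sum_{k\ge1}4k^2\pi^2/(x^2+k^2\pi^2)^2$$
decreases on $(0,\infty)$. Note that $\partial_s(s\coth sy)=L(sy)$.

**Proof of Proposition 1.** We have $\phi_j'(0)=-\sqrt\omega\,t_j\phi_j(0)$ and $\phi_j(0)^2=(c\omega/\sigma)^\sigma(1-t_j^2)^\sigma$. So the vertex conditions say that
$$
t_j\in(0,1),\qquad g:=t_j^2(1-t_j^2)^\sigma\ \text{ is independent of } j,\qquad \sum_j1/t_j=\sqrt\omega. \tag{2}
$$
The function $t^2(1-t^2)^\sigma$ is unimodal, with maximum at $t^2=1/c$. Hence the $t_j$ take at most two values.

Write two distinct values as $R^{-1/2}e^{\mp y}$. Equality of $t^{p-1}(1-t^2)$ at these two points is a linear equation for $R$, whose solution is (1). Since
$$R=\cosh2y+\coth((p-1)y)\sinh2y>e^{2|y|},$$
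both values lie in $(0,1)$ for every $y$.

Put $y_0=\frac12\log\frac{N-n}n$ and $T=\tanh(y-y_0)$. Then
$$
A:=(\log\omega_n)'=2T+\rho,\qquad \rho:=(\log R)'=\int_{p-1}^{p+1}L(sy)\,ds .
$$
Thus $A$ increases strictly from $-4$ to $4$, and $A(0)=-2\tanh y_0$. ∎

In §§2–4 we take $y>0$ unless stated otherwise, and primes denote $y$-derivatives. From (1) and (2),
$$g=R^{-1}\big(\sinh2y/\sinh((p+1)y)\big)^\sigma.$$
Define
$$
\Lambda=\sigma\int_2^{p-1}L(sy)\,ds=2\coth((p-1)y)-2\sigma\coth2y,
$$
$$
\nu=-(\log g)'=c\rho+\Lambda=\rho+\sigma\int_2^{p+1}L(sy)\,ds .
$$
The function $\nu$ is positive and increasing. Put
$$
B=cA-\nu=2cT-\Lambda,\qquad W=\frac A\nu,\qquad \beta=\frac B\nu=cW-1,\qquad P_\pm=\frac{1\pm T}2 .
$$
Note that $P_+=nz_+/\sqrt\omega$ and $P_-=(N-n)z_-/\sqrt\omega$.

The mass is $M=C_p\,\omega^{\sigma-1/2}h$, where $h=\sum_jJ(t_j)$ and $J(t)=\int_t^1(1-s^2)^{\sigma-1}ds$. For $z=1/t$ let
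$$
\eta(z)=\frac{\sigma J(t)}{t(1-t^2)^\sigma}=\frac\sigma2\int_0^1\frac{v^{\sigma-1}z^2\,dv}{\sqrt{(1-v)z^2+v}}\ \ge\ \frac z2, \tag{3}
$$
and set
$$H=\frac{\sigma h}{g\sqrt\omega}=P_+\eta(z_+)+P_-\eta(z_-).$$
Where $A>0$, put
$$
b=\frac BA=\frac{c\beta}{1+\beta},\qquad \Gamma=b+(2\sigma-1)H,\qquad G=g\sqrt\omega\,\Gamma. \tag{4}
$$

**Lemma 2.** *We have*
$$
2H(\log M)'=B+(2\sigma-1)HA. \tag{5}
$$
*In particular, where $A>0$, the slope $dM/d\omega$ has the sign of $\Gamma$. There,*
$$
G'=\frac{g\sqrt\omega\,\nu}{\sigma W^2}\Big[V(\kappa-\beta)-(1-\sigma)W\beta^2\Big], \tag{6}
$$
*where $V=4(1-T^2)/\nu^2$ and $\kappa=1+\frac32\sigma-2c\rho/\nu$.*

**Proof.** Let $f_\pm=2(\log z_\pm)'/\nu=(\rho\pm2)/\nu$. Differentiating $g=t^2(1-t^2)^\sigma$ at $t=1/z_\pm$, and then differentiating the result, gives
$$
f_\pm=\frac{1-t^2}{1-ct^2},\qquad \frac{\sigma f_\pm'}\nu=-\Pi(f_\pm),\qquad \Pi(f)=f(f-1)(cf-1). \tag{7}
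$$
In particular $f_+>1$ and $f_-<0$.

The first formula in (7) is equivalent to $\sigma z'/(1-t^2)=cz'-\nu z/2$. Since $dJ/dz=g/(1-t^2)$, summing over the edges gives $\sigma h'=g\sqrt\omega\,B/2$. This proves (5). Using $b=c-1/W=\beta/W$, it also gives
$$
G'=g\sqrt\omega\,\big[b'+b(\sigma A-\nu)\big]=\frac{g\sqrt\omega\,\nu}{W^2}\Big[\frac{W'}\nu-W\beta(1-\sigma W)\Big].
$$

Next,
$$W=\sum P_\pm f_\pm,\qquad V=(f_+-W)(W-f_-),\qquad W'=\sum P_\pm f_\pm'+\nu V/2.$$
The error formula for linear interpolation of the cubic $\Pi$ gives
$$\sum P_\pm\Pi(f_\pm)=\Pi(W)+V\big(c(W+f_++f_-)-c-1\big).$$
Therefore $\sigma W'/\nu=W(1-W)\beta+V(\kappa-\beta)$. Since $1-W-\sigma(1-\sigma W)=-(1-\sigma)\beta$, (6) follows. ∎

We shall also use
$$
\tau=\tanh y,\qquad\theta=\tanh2y,\qquad \ell=\frac{\Lambda}{2c\theta},\qquad r=\frac T\theta,\qquad\text{so that}\quad B=2c\theta(r-\ell).
$$
For $p\le3$ we have $\ell\le0$. For $p>3$, $\ell\theta$ is $\frac{p-3}{p+1}$ times the mean of $L(sy)$ over $2\le s\le p-1$, so $\ell$ increases with $p$. At $p=5$, $\ell\equiv1/3$.

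## 3. The slope for $p\le5$

**Proposition 3.** *Let $1<p\le5$. If $2n\ge N$, then $M'>0$ for $y>0$. If $2n<N$, there is $y_n^\sharp>y_n^*$ such that $M'<0$ on $[0,y_n^\sharp)$ and $M'>0$ on $(y_n^\sharp,\infty)$.*

**Proof.** Here $2\sigma-1\ge0$. If $2n\ge N$, then $T\ge\tau\ge\theta/2$. So $r\ge\frac12>\ell$, both $A$ and $B$ are positive, and (5) applies.

Let $2n<N$. On $[0,y_n^*]$ we have $A\le0$ and $B<0$, so $M'<0$. As $y\to\infty$ we have $B\to4\sigma$, so eventually $M'>0$. It remains to show that $G'>0$ at every zero of $G$ in $(y_n^*,\infty)$.

We first check that $\kappa>0$. The numbers $\rho/2$ and $(\nu-\rho)/2$ are the means of $L(sy)$ over $[p-1,p+1]$ and $[2,p+1]$ respectively.

* For $p\le3$, monotonicity of $L$ gives $2\rho\le\nu$, so $\kappa\ge\sigma/2$.
* For $3<p\le5$, monotonicity of $L(x)/x$ gives $\rho/p\le2(\nu-\rho)/(p+3)$, so $\kappa\ge(5\sigma-2)/6>0$.

At a zero of $G$, (4) gives $\beta\le0$. Since $f_+>1$ and $f_-<0$,
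$$V>W(1-W)\ge W(1-cW)=W|\beta|.$$
Thus $V(\kappa-\beta)>W\beta^2$, and (6) gives $G'>0$. ∎

## 4. The slope for $p>5$

In this section $n=1$, so $y_0\ge0$. Let
$$\mathcal S(p,N)=\{y>0:\ A>0,\ M'>0\}.$$
Since $2\sigma-1<0$, at any point with $A>0$ and $M'\ge0$ we have $B>0$, that is, $r>\ell$. Conversely, $B>0$ implies $A>0$.

**Proposition 4.** *There are numbers $p_N>5$ as in Theorem A(3) with the following properties.*

* *$\mathcal S(p,N)$ is a nonempty bounded open interval for $5<p<p_N$, and is empty for $p\ge p_N$.*
* *Every zero of $M'$ in $\{A>0\}$ is an endpoint of an interval on which $M'<0$.*
* *There is $p_*\in(5,p_2)$ such that, for $N=2$ and small $y>0$, $M'>0$ if $p\le p_*$ and $M'<0$ if $p>p_*$.*

Put $\mu=1/\sigma$, $\ell_0=(\mu-1)/3$ and $X=\tau^2$, so that $\theta^2=4X/(1+X)^2$. Insert $\coth((p-1)y)=\sigma/\theta+c\ell\theta$ into the addition formula for $\coth((p+1)y)$. With
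$$K=\frac{1+\ell\theta^2}{1-\ell^2\theta^2},\qquad \zeta=(r-\ell)K,$$
one obtains
$$
R=c(1+\ell\theta^2)\cosh2y,\qquad \nu=\frac{2c\theta}{\sigma K},\qquad \beta=\sigma\zeta,\qquad \frac{\kappa-\beta}\sigma=\frac12-3\ell_0+(3\ell-r)K. \tag{8}
$$

For $y>y_0$, the function $r=\frac T\tau\cdot\frac{1+X}2$ is strictly increasing and less than $1$. For $0<\ell<r<1$ we have $0<\zeta<1$, and $\zeta$ increases in $r$ and $\theta$. It decreases in $\ell$, because
$$\partial_\ell\log\zeta\le-\frac1{r-\ell}+\frac1{1-\ell}<0.$$
For $N=2$, the functions $r,\ell,\zeta,W,b,H,\Gamma,G$ extend continuously to $y=0$, and we allow this value.

### Step 1. The function $\ell$

*For $5<p\le17/3$, the function $s=(\ell_0-\ell)/\theta^2$ is positive and increasing, with $s(0)=\ell_0(\mu^2-4)/15$. Hence $\ell$ decreases from $\ell_0\le\frac49$ to $\frac{\mu-1}{\mu+1}>\frac13$.*

Let $x=\theta^2$. Then $1+(\mu+1)x\ell=\mu\theta\coth(\mu\operatorname{artanh}\theta)$. So $\ell$ is analytic in $x\in[0,1)$, $\ell(0)=\ell_0$, and
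$$2x(1-x)\ell_x=\mu-1-(3-x)\ell-(\mu+1)x\ell^2.$$
Substituting $\ell=\ell_0-xs$ gives
$$
2x(1-x)s_x=\tfrac13\ell_0(\mu^2-4)-5s+\tfrac13(11-2\mu^2)xs+(\mu+1)x^2s^2 .
$$
Since $4<\mu^2\le49/9<11/2$, this yields the stated value $s(0)>0$, and $s_x(0)=(11-2\mu^2)s(0)/21>0$. At a first zero of $s_x$, differentiating the equation would give $s_{xx}>0$, which is impossible.

### Step 2. Unimodality

*For $5<p\le17/3$, the set $\{r>\ell\}$ is a half-line. For $y>0$ in this set, $G'$ has the sign of a strictly decreasing function.*

The first claim follows from Step 1. By (6) and (8), $G'$ has the sign of
$$
\Xi-(\mu-1)c^2\,\frac{W(r-\ell)^2}{1-T^2},\qquad \Xi=\frac{\kappa-\beta}{\sigma\theta^2}. \tag{9}
$$
The subtracted term is strictly increasing, because $T>0$, $r-\ell>0$ and $W=(1+\sigma\zeta)/c$ all increase.

Write $r=\frac{1+X}2-\varepsilon$, where $\varepsilon=(\tau-T)/\theta\ge0$. Then (8) gives
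$$
\Xi=U(\ell,X)-3s+\frac{\varepsilon K}{\theta^2},\qquad U(\ell,X)=\Big(3\ell-\frac{1+X}2\Big)\frac{\ell(1+\ell)}{1-\ell^2\theta^2}-\frac{(1+X)^2}8 .
$$
The term $-3s$ decreases by Step 1. The term $\varepsilon K/\theta^2$ is nonincreasing, because $(\tau-T)'=T^2-\tau^2\le0$ and $K/\theta=2c/(\sigma\nu)$ decreases.

For $\frac13\le\ell\le\frac49$, the function $U$ increases in $\ell$, and
$$
\partial_XU=\frac{\ell(1+\ell)}{1-\ell^2\theta^2}\left[\Big(3\ell-\frac{1+X}2\Big)\frac{4\ell^2(1-X)}{(1+X)\big((1+X)^2-4\ell^2X\big)}-\frac12\right]-\frac{1+X}4 .
$$
The bracket is at most $\frac56\cdot\frac{64}{81}-\frac12<\frac16$. The factor before it is positive and at most $\ell/(1-\ell)\le\frac45$. So $\partial_XU<\frac2{15}-\frac14<0$. As $\ell$ decreases and $X$ increases with $y$, $\Xi$ decreases.

### Step 3. Monotonicity in $p$

*Fix $N$ and $y$. If $r>\ell$ and $\Gamma\ge0$ at some $p>5$, then $r>\ell$ and $\Gamma>0$ at every exponent in $(5,p)$.*

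As $\sigma$ increases, $\ell$ decreases while $r$ and $\theta$ stay fixed. So $\zeta$ increases. Since $\zeta<1$, the ratio $b/\sigma=(1+\sigma)\zeta/(1+\sigma\zeta)$ increases too.

On the other hand, $\sinh(2y/\sigma)\ge\sigma^{-1}\sinh 2y$ gives
$$0<\partial_\sigma R=\frac{2y\sinh2y}{\sigma^2\sinh^2(2y/\sigma)}\le1.$$
Thus $0<\partial_\sigma\log z_\pm\le\frac12$. The integrand in (3) decreases in $\sigma$ at fixed $z$, and its logarithmic derivative in $\log z$ lies in $[1,2]$. Hence $\partial_\sigma\log(H/\sigma)\le1$.

Since $\partial_\sigma\log(1-2\sigma)<-2$, the quantity $(1-2\sigma)H/\sigma$ strictly decreases. So $\Gamma/\sigma$ strictly increases.

### Step 4. Monotonicity in $N$

*Fix $p>5$ and $N\ge 3$. If some $y$ has $r>\ell$ and $\Gamma\ge0$, then $\mathcal S(p,N-1)\ne\emptyset$.*

Decrease $y_0$ and $y$ together, keeping $T>0$ fixed. Then $\Lambda$ and $\nu$ decrease, so $\beta=(2cT-\Lambda)/\nu$ and $b$ strictly increase.

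As a function of $\log z$, the integrand in (3) has logarithmic derivative $2-q$, where $q\in(0,1)$ and $dq/d\log z=2q(1-q)$. Since $(2-q)^2>2q(1-q)$, it is convex. So $\dot\eta=d\eta/d\log z$ is positive and increasing. Using $P_+>P_-$, we get
$$
\partial_yH\big|_T=P_+\dot\eta(z_+)\big(\tfrac\rho2+1\big)+P_-\dot\eta(z_-)\big(\tfrac\rho2-1\big)>0 .
$$
Hence $H$ decreases and $\Gamma$ strictly increases.

### Step 5. The exponent $17/3$

*For $p=17/3$ and $N=2$, one has $\Gamma<0$ wherever $r>\ell$.*

Here $\sigma=3/7$, $r=(1+X)/2$, and $\ell\ge2/5$ by Step 1. Put
$$D_1=1+\tfrac{18}5X+X^2,\qquad D_2=73+121X+127X^2+15X^3.$$
Replacing $\ell$ by $2/5$ in (8), and using $\eta(z)\ge z/2$, gives
$$
b\le\frac{30(1+5X)D_1}{7D_2},\qquad H\ge\frac{\sqrt R\,(1+X)}{2\sqrt{1-X}}\ge\frac12\sqrt{\frac{10}7}\;\frac{\sqrt{(1+X)D_1}}{1-X}.
$$
So the desired inequality $b<H/7$ follows from
$$(1+5X)(1-X)\sqrt{2520D_1/(1+X)}<D_2.$$
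This holds because the following two polynomials are positive for $X\ge0$:
$$
(53+41X)^2(1+X)-2520D_1=289-1917X+3507X^2+1681X^3,
$$
$$
D_2-(1+5X)(1-X)(53+41X)=20-132X+228X^2+220X^3 .
$$
Indeed, $1917^2<4\cdot289\cdot3507$ and $132^2<4\cdot20\cdot228$.

### Step 6. The exponents $p_N$

Let $\mathcal C(p,N)=\{y\ge y_0:\ r\ge\ell,\ \Gamma\ge0\}$. On this set $0<b<\sigma$ and $H\ge P_+z_+/2\ge e^{2y}/4$, so it is compact.

It is nonempty for $p$ slightly above $5$, because at $p=5$ we have $\Gamma=b>0$ for large $y$. It shrinks as $p$ grows, by Step 3, and it is empty at $p=17/3$, by Steps 4 and 5. By compactness,
$$p_N=\max\{p:\ \mathcal C(p,N)\ne\emptyset\}$$
exists and lies in $(5,17/3)$.

By Step 3 and continuity, $\mathcal S(p,N)\ne\emptyset$ exactly when $p<p_N$. Step 4 then gives $p_{N-1}>p_N$. Step 2 shows that $\mathcal S$ is an interval, and that every zero of $G$ borders an interval on which $G<0$.

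For the asymptotics, put $v=e^{2(y-y_0)}\ge1$, so that $P_+=v/(1+v)$. As $N\to\infty$, uniformly in $v\geq1$ and $\sigma\in[\frac37,\frac12]$,
$$\rho\to2,\qquad \nu\to4,\qquad z_-\to1,\qquad z_+\sim Nv.$$
Therefore
$$
b=\sigma-\frac1v+o(1),\qquad H\sim\sigma J(0)\,\frac{Nv^2}{1+v}.
$$
At $p=p_N$ we have $1-2\sigma=\max_{y\ge y_0}b/H$. It follows that $\sigma\to\frac12$, $J(0)\to\frac\pi2$, and
$$
N\,\frac{p_N-5}{p_N-1}\longrightarrow\frac2\pi\max_{v\ge1}\frac{(v-2)(v+1)}{v^3}=\frac{7\sqrt7-10}{27\pi}.
$$
The maximum is attained at $v=1+\sqrt7$.

### Step 7. The exponent $p_*$

For $N=2$,
$$\Gamma(0)=\frac{c(5\sigma-2)}{5\sigma+4}-(1-2\sigma)\eta(\sqrt c).$$
This is positive at $p=5$. By Steps 3 and 5 it has a unique zero $p_*>5$, with $p_*<17/3$, and it is negative for $p>p_*$.

For $5<p\le17/3$, Step 1 and $\ell_0\ge\frac13$ give
$$\Xi(0)=\tfrac1{10}\ell_0(1+\ell_0)(12\ell_0+1)-\tfrac18\ge\tfrac7{72}.$$
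At $y=0$, the subtracted term in (9) is at most $\frac43\cdot\frac94\cdot\frac1{36}=\frac6{72}$, since $W<1$. So $G'>0$ for small $y>0$.

At $p=p_*$ we have $G(0)=0$, so $\mathcal S(p_*,2)$ contains all small $y>0$. In particular $p_*<p_2$. This proves Proposition 4. ∎

## 5. The Hessian

Let $\phi$ be a profile. Write $S_\omega''(\phi)(v,v)=q_+(\operatorname{Re}v)+q_-(\operatorname{Im}v)$, with associated operators $\mathcal L_\pm$. Their essential spectrum is $[\omega,\infty)$.

Since $-\phi_j'(0)=\sum_i\phi_i(0)$,
$$
q_-(v)=\sum_j\int\phi_j^2\big|(v_j/\phi_j)'\big|^2+\sum_i\phi_i(0)\sum_j\frac{v_j(0)^2}{\phi_j(0)}-\Big(\sum_jv_j(0)\Big)^2 .
$$
By Cauchy–Schwarz, $q_-\ge0$ with kernel $\mathbb R\phi$. So $q_-$ is coercive on $\phi^\perp$.

On each edge, $\phi_j'$ is a nonvanishing solution of the linearized ODE. Hence $q_+$ is positive definite on functions vanishing at the vertex, and such functions are $q_+$-orthogonal to all $(\xi_j\phi_j'/\phi_j'(0))_j$. The index and nullity of $q_+$ are therefore those of
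$$
\sum_jm_j\xi_j^2-\Big(\sum_j\xi_j\Big)^2,\qquad m_j=-\frac{\phi_j''(0)}{\phi_j'(0)}=\frac{\sqrt\omega\,(ct_j^2-1)}{\sigma t_j}.
$$
This gives the following counts (compare [AM, §5]).

**(H1)** For $\phi_{n,y}$ with $y>0$, exactly $n$ of the $m_j$ are negative and none vanishes. By (2) and (7), $1-\sum 1/m_j=W$. Take the two Schur complements of
$$\begin{pmatrix}\operatorname{diag}m&\mathbf 1\\ \mathbf 1^T&1\end{pmatrix}.$$
They show that the index is $n+\mathbb 1_{W<0}$ in $H^1$, and likewise $1+\mathbb 1_{W<0}$ in $X_n$. In both spaces the kernel is trivial if $W\ne0$.

**(H2)** For $\phi^s_\omega$, all $m_j$ equal some $m$, and $m-N=\sqrt\omega\,(t^2-1)/(\sigma t)<0$. In $X_{\rm sym}$ the index is $1$ and the kernel is trivial. The same holds in $H^1$ if $\omega<\widehat\omega$. If $\omega>\widehat\omega$, the index in $H^1$ is $N$. If $\omega=\widehat\omega$, the index is $1$ and the kernel is $\{(\xi_j\phi_j')_j:\sum\xi_j=0\}$.

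Let $Y$ be one of $H^1,X_n,X_{\rm sym}$, with $\phi\in Y$. Let $Y_0$ be the space of real functions in $Y$ that are $L^2$-orthogonal to $\phi$. We say that $\phi$ has

* type $(+)$ in $Y$ if $q_+$ is positive definite on $Y_0$;
* type $(-)$ if $q_+$ takes a negative value on $Y_0$;
* type $(0)$ if $q_+\ge0$ on $Y_0$, with a one-dimensional null space $\mathbb R\psi$.

Index at least two implies type $(-)$.

Suppose the index in $Y$ is one and $\phi$ lies on a branch in $Y$ parametrized smoothly by $\omega$. Then $\chi=\partial_\omega\phi$ satisfies $\mathcal L_+\chi=-\phi$ and $q_+(\chi)=-\frac12\,dM/d\omega$. Moreover, $Y_0$ is the $q_+$-orthogonal complement of $\chi$. This gives:

**(H3)** If $dM/d\omega<0$, the type is $(-)$. If $dM/d\omega>0$, then $q_+\ge0$ on $Y_0$, with null space $Y\cap\ker\mathcal L_+$. If $dM/d\omega=0$ and this kernel is trivial, the type is $(0)$ with $\psi=\chi$.

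Type $(+)$ implies stability in $Y$ by the classical coercivity argument [GSS]. The next section treats the other two types.

## 6. Nonlinear analysis for all $p>1$

In this section $\|\cdot\|$ is the $H^1$ norm and $H^{-1}$ is the dual of $H^1$.

**Lemma 5.** *Type $(-)$ implies instability in $Y$.*

The existence of a growing mode goes back to [Gr], and the bootstrap is standard (cf. [GO]). The variational growth bound is modelled on [HG]. No smoothness of the flow map is needed.

**Proof.** On $Y_0$, the norm $|w|_*=(\mathcal L_-^{-1}w,w)^{1/2}$ is equivalent to the $H^{-1}$ norm, and $q_+(w)\ge c_0\|w\|^2-C|w|_*^2$. Since $q_+$ is weakly lower semicontinuous, the negative infimum
$$-\lambda^2=\inf_{Y_0\setminus\{0\}}q_+(w)/|w|_*^2,\qquad\lambda>0,$$
is attained at some $w_0$. It satisfies $\mathcal L_+w_0=-\lambda^2\mathcal L_-^{-1}w_0+a_0\phi$ for some $a_0\in\mathbb R$. Put
$$v_0=w_0+i\big(\lambda\mathcal L_-^{-1}w_0-a_0\phi/\lambda\big).$$
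Then $e^{\lambda t}v_0$ solves the linearized system $\dot v_1=\mathcal L_-v_2$, $\dot v_2=-\mathcal L_+v_1$.

*The linearized group has norm at most $Ce^{\lambda t}$ on $Y$ for $t\ge0$.* It conserves $q_+(v_1)+q_-(v_2)$ and $(v_1,\phi)$. Take $\|v(0)\|=1$ and write $v_1=a\phi+w$, with $a$ constant and $w\in Y_0$. Since $\mathcal L_+\phi=(1-p)\phi^p\in H^1$,
$$
|\dot w|_*^2=q_-(v_2)\le C-q_+(v_1)\le(\lambda|w|_*+C)^2 .
$$
So $|w|_*$ and $q_-(v_2)^{1/2}$ are $O(e^{\lambda t})$. Then $q_+(v_1)\le C$ gives $\|v_1\|=O(e^{\lambda t})$. Finally, $\frac d{dt}(v_2,\phi)=-(v_1,\mathcal L_+\phi)$ controls the remaining component of $v_2$.

*The remainder is superlinear in $H^1$.* Let $F(z)=|z|^{p-1}z$, $\mathcal N(v)=F(\phi+v)-F(\phi)-DF(\phi)v$ and $\epsilon=\min(p-1,1)$. By homogeneity,
$$
\partial_x\mathcal N(v)=\big(DF(\phi+v)-DF(\phi)\big)v_x+\phi_x\phi^{p-1}k(v/\phi),
$$
where $k(z)=[DF(1+z)-DF(1)-D^2F(1)z]\,1$. We have $|k(z)|\le C|z|^2$ for $|z|\le\frac12$ and $|k(z)|\le C|z|^p$ otherwise. Since $|\phi_x|\le\sqrt\omega\,\phi$, it follows that $\|\mathcal N(v)\|\le C\|v\|^{1+\epsilon}$ for $\|v\|\le1$.

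Now write the solution as $u=e^{i\omega t}(\phi+v)$ with $v(0)=\delta v_0$. Duhamel's formula and a continuity argument give
$$\|v(t)-\delta e^{\lambda t}v_0\|\le C(\delta e^{\lambda t})^{1+\epsilon}$$
as long as $\delta e^{\lambda t}\le\delta_0$, where $\delta_0$ is small and independent of $\delta$. When $\delta e^{\lambda t}=\delta_0$, we get $|(u,w_0)|\ge\frac12\delta_0\|w_0\|_2^2$. Since $w_0\perp\phi$, the solution is then a fixed distance from the orbit. ∎

We call $\phi$ a *local minimizer in $Y$* if it locally minimizes $E$ on $\{u\in Y:M(u)=M(\phi)\}$. Let $\Phi(\omega,a)=(Q_\omega(\cdot+a_j))_j$, with $a$ restricted so that $\Phi\in Y$.

**Lemma 6.** *Let $\phi$ have type $(0)$ in $Y$, with $\psi$ tangent to the family $\Phi$. Then $\phi$ is stable in $Y$ if and only if it is a local minimizer in $Y$.*

The Lyapunov argument is in the spirit of [CP, Oh, Ma, KP]. Working inside the explicit family $\Phi$ supplies analyticity even when $E$ is only $C^2$.

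**Proof.** *An analytic curve.* The space $Y$ is defined by a partition of the edges into $l$ blocks. Let $\delta_i(v)$ be the sum of the $v_j(0)$ over the $i$-th block. Then
$$E'(\Phi)+\omega\Phi=\sum_{i=1}^lF_i(\omega,a)\,\delta_i,$$
with $F_i$ analytic. Differentiating at $\phi$ gives $\mathcal L_+\dot\Phi+\dot\omega\phi=\sum \dot F_i\,\delta_i$.

If all $\dot F_i$ and $\dot M$ vanish, then $\dot\Phi\in Y_0$ and $q_+(\dot\Phi)=0$, so $\dot\Phi\in\mathbb R\psi$. Since $d\Phi$ is injective, $(dF_1,\dots,dF_l,dM)$ has rank at least $l$ on $\mathbb R^{l+1}$.

Pairing the differentiated equation with $\psi$, and using $\mathcal L_+\psi\in\mathbb R\phi$, shows that $\sum\delta_i(\psi)\,dF_i$ is a multiple of $dM$. Some $\delta_i(\psi)$ is nonzero, because $q_+$ is positive definite on functions vanishing at the vertex. Say $\delta_1(\psi)\neq0$. Then $dF_2,\dots,dF_l,dM$ are independent.

So the equations $F_2=\dots=F_l=0$, $M=M(\phi)$ define an analytic curve $u_\xi=\Phi(\omega_\xi,a_\xi)$ through $\phi$. With $\psi_\xi=\partial_\xi u_\xi$ we may assume $\psi_0=\psi$. Then
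$$
E'(u_\xi)+\omega_\xi u_\xi=F_1(\xi)\delta_1,\qquad F_1(0)=F_1'(0)=0,\qquad (u_\xi,\psi_\xi)=0. \tag{10}
$$

The function $F_1$ is not identically zero. Otherwise the mass would be constant on one of the finitely many analytic branches in Proposition 1, and it is not (see §§3, 4, 7; for $p>5$ it tends to $0$ as $\omega\to\infty$).

Let $e(\xi)=E(u_\xi)-E(\phi)$. Since $e'=F_1\,\delta_1(\psi_\xi)$, there are $m\ge3$ and $e_m\ne0$ such that
$$e(\xi)=e_m\xi^m+O(\xi^{m+1}),\qquad F_1=O(\xi^{m-1}),\qquad F_1'=O(\xi^{m-2}).$$

*Coercivity.* Let $u\in Y$ be near the orbit, with $M(u)=M(\phi)$. The implicit function theorem gives $\gamma$ and $\xi$ such that
$$
v:=e^{-i\gamma}u=u_\xi+w,\qquad w=w_1+iw_2,\qquad (w_1,\psi_\xi)=(w_2,\phi)=0 .
$$
The mass constraint gives $(w_1,u_\xi)=-\frac12\|w\|_2^2$. The form $q_+$ is coercive on $Y_0\cap\psi^\perp$. Expanding $S_{\omega_\xi}$ at $u_\xi$ and using (10),
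$$
E(u)-E(\phi)\ge e(\xi)+c_0\|w\|^2-C|\xi|^{2m-2}. \tag{11}
$$
Note that $2m-2>m$.

If $m$ is even and $e_m>0$, the right side of (11) controls the $m$-th power of the distance to the orbit. Then $\phi$ is a local minimizer, and conservation of $E$ and $M$ gives stability.

*Instability.* In the remaining cases we may assume $e_m<0$, replacing $\xi$ by $-\xi$ if necessary. Then $\phi$ is not a local minimizer.

Take $u(0)=u_{\xi_0}$ with $\xi_0>0$ small, and put $\delta=-e(\xi_0)>0$. Suppose the solution stays in a small fixed neighbourhood of the orbit. By (11) and continuity,
$$
\xi(t)>0,\qquad \delta+c_0\|w(t)\|^2\le C\xi(t)^m. \tag{12}
$$
Since $u$ is $C^1$ with values in $H^{-1}$, the functions $\gamma$ and $\xi$ are $C^1$, and $i\dot v=E'(v)+\dot\gamma v$. Differentiating the orthogonality conditions gives $\dot\gamma=O(1)$ and $\dot\xi=O(\|w\|)$. As $(\operatorname{Re}v,\psi_\xi)=0$, the bounded function $I(t)=(w_2,\psi_\xi)$ satisfies
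$$
\dot I=-\langle\operatorname{Re}E'(v),\psi_\xi\rangle+O(\|w\|^2)=-e'(\xi)-\langle E''(u_\xi)\psi_\xi,w_1\rangle+O(\|w\|^2).
$$
The Taylor remainder here is quadratic even for $p<2$. Indeed, in that case it is pointwise at most $Cu_\xi^{p-2}|w|^2$, while $|\psi_\xi|\le C(1+x)u_\xi$ and $(1+x)u_\xi^{p-1}$ is bounded.

Differentiating (10) in $\xi$ gives
$$\langle E''(u_\xi)\psi_\xi,w_1\rangle=O\big(\xi^{m-2}\|w\|+\|w\|^2\big).$$
By (12) and $m\geq3$, all error terms are $o(\xi^{m-1})$. So $\dot I\ge c_1\xi^{m-1}\ge c_2\delta^{(m-1)/m}$ for all $t\geq0$. This contradicts the boundedness of $I$. ∎

**Lemma 7.** *If $\phi$ is an endpoint of an arc of profiles in $Y$ on which $dM/d\omega<0$, then $\phi$ is not a local minimizer in $Y$.*

**Proof.** Let $\bar\omega$ be the frequency of $\phi$, and put $d(\omega)=S_\omega(\phi_\omega)$ along the arc. Since $d'=M/2$, the function $d$ is strictly concave. Let $u$ be the positive multiple of $\phi_\omega$ with mass $M(\phi)$. A profile maximizes $S_\omega$ on its own ray, so
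$$
E(u)+\tfrac\omega2M(\phi)\le d(\omega)<d(\bar\omega)+\tfrac{\omega-\bar\omega}2M(\phi)=E(\phi)+\tfrac\omega2M(\phi).
$$
Finally, $u\to\phi$ as $\omega\to\bar\omega$. ∎

## 7. Proofs of the theorems

**Theorems A and B.** Consider $\phi_{n,y}$ with $y>0$. There are four cases.

1. If $n\ge2$, the type in $H^1$ is $(-)$ by (H1).
2. If $A<0$, the type in $X_n$ is $(-)$ by (H1).
3. If $A=0$, then $\partial_y\phi\in X_n\cap\ker\mathcal L_+$. Also $(\partial_y\phi,\phi)=M'/2\ne0$ by (5). Adding a multiple of $\partial_y\phi$ to a negative direction of $q_+$ makes it orthogonal to $\phi$. So the type in $X_n$ is again $(-)$.
4. If $A>0$, take $Y=X_n$, or $Y=H^1$ when $n=1$. By (H1) and (H3), the type is $(+)$, $(0)$ or $(-)$ according as $M'$ is positive, zero or negative.

In case 4, assume $p\le5$ or $n=1$. By Propositions 3 and 4, each zero of $M'$ borders an interval on which $M'<0$. Lemmas 5–7 then show that $\phi_{n,y}$ is stable in $Y$ exactly when $M'>0$.

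A profile $\Theta_{\omega,n}$ with $y<0$ is a permutation of $\phi_{N-n,-y}$, where $0<-y\le y^*_{N-n}$. It falls under case 2 or 3, so it is unstable in $X_n$ and in $H^1$.

Both theorems now follow from Propositions 3 and 4. The uniqueness of $y_n^\sharp$ on all of $\mathbb R$ uses the symmetry $(n,y)\mapsto(N-n,-y)$. For $N\ge3$ we have $\omega_->\omega_1^*$ because $M'<0$ at $y_1^*$. ∎

**Theorem C.** With $t=N/\sqrt\omega$, the slope of $M(\phi^s_\omega)$ has the sign of
$$\mathfrak g(t)=(2\sigma-1)J(t)+t(1-t^2)^{\sigma-1}.$$
This is positive for $p\le5$. For $p>5$,
$$\mathfrak g(0)<0,\qquad \mathfrak g(1^-)=+\infty,\qquad \mathfrak g'(t)=2(1-\sigma)(1-t^2)^{\sigma-2}>0.$$
So the slope is positive for $\omega<\omega_0$ and negative for $\omega>\omega_0$.

By (H2), (H3) and Lemmas 5–7, the profile is stable if $\omega<\min(\omega_0,\widehat\omega)$, unstable if $\omega>\widehat\omega$, and unstable in $X_{\rm sym}$ if $\omega\ge\omega_0$.

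It remains to treat $\omega=\widehat\omega<\omega_0$. This includes the case $\omega=\widehat\omega$, $N=2$, $p\le p_*$. Indeed, for $5<p\le p_*$, $\mathfrak g(c^{-1/2})$ has the sign of $c+(2\sigma-1)\eta(\sqrt c)$, which exceeds $\Gamma(0)\geq0$.

By (H2) and (H3), $\phi=\phi^s_{\widehat\omega}$ has type $(0)$ in $X_1$, with $\psi=(N-1,-1,\dots,-1)\,\phi_1'$. So Lemma 6 applies.

*The case $N\ge3$.* Differentiate $e(\xi)=S_{\widehat\omega}(u_\xi)-S_{\widehat\omega}(\phi)$ three times. This is legitimate because the $\xi$-derivatives of $u_\xi$ are bounded by polynomials in $x$ times $u_\xi$. Since $\mathcal L_+\psi=0$,
$$
e'''(0)=-p(p-1)N(N-1)(N-2)\int_0^\infty\phi_1^{p-2}(\phi_1')^3\,dx\ne0 .
$$
So $\phi$ is not a local minimizer, and it is unstable.

*The case $N=2$, $p>p_*$.* By Proposition 4 and Lemma 7, $\phi$ is not a local minimizer, and it is unstable.

*The case $N=2$, $p\le p_*$.* Here $X_1=H^1$. We use the following result of [AN, §§4–5], where the two half-lines are glued with a change of sign. For $\omega>4$, the minimum $d(\omega)$ of $S_\omega$ on the Nehari manifold $\{u\ne0:\langle S_\omega'(u),u\rangle=0\}$ is attained at $\phi^s_\omega$ if $\omega\le\widehat\omega$, and at $\Theta_{\omega,1}$ if $\omega>\widehat\omega$.

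The mass of these minimizers is continuous in $\omega$. Near $\widehat\omega$ it increases on both sides, by the computation above and Propositions 3 and 4. So $d$ is convex near $\widehat\omega$.

We conclude as in [Sh]. Every $u$ near $\phi$ lies on the Nehari manifold of some $\omega$ near $\widehat\omega$. If also $M(u)=M(\phi)$, then
$$
E(u)\ge d(\omega)-\tfrac\omega2M(\phi)\ge d(\widehat\omega)-\tfrac{\widehat\omega}2M(\phi)=E(\phi).
$$
So $\phi$ is a local minimizer, and it is stable. ∎
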